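\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{natbib}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\mathrm{seq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the Fair Core of Dynamic Cooperative Games with a Variable Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study discounted cooperative games in which today's allocation determines tomorrow's stage game. Lehrer and Scarsini characterized the non-emptiness of the $\eps$-fair core for patient players when the dynamic is continuous and the worth of the grand coalition is constant. We drop both assumptions. For every bounded dynamic we give a one-period formula for the least $\eps$ that patient players can secure from all initial games, and for the least $\eps$ that they can secure at all dates from a given one.

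For a given initial game and fairness at the first date only, we find a static condition that is necessary for every continuous dynamic. On an open and dense set of games it is necessary and sufficient, even for the exact fair core. An example shows that exceptional games cannot be avoided. Finally, when the worth of the grand coalition is constant and there are $n$ players, we characterize the non-emptiness of the exact fair core for every discount factor $\delta\ge 1-1/(2^n-2)$. This bound is optimal.

\bigskip
\noindent AMS Subject Classification: Primary 91A12, Secondary 91A25.

\medskip
\noindent \emph{Journal of Economic Literature} classification numbers: C71.

\medskip
\noindent Keywords: fair core, convexification of a game, approachability, stationary split.
\end{abstract}

\section{Introduction}\label{sec intro}

A folk theorem describes what patient players can achieve in a long interaction by means of data that refer to a single period. \citet{LS} proved a result of this kind for cooperative games. In their model a stage game is played in every period, its worth is divided, and the division determines the next stage game. A stream of allocations is in the \emph{fair core} if the present value of what each coalition receives covers the present value of its worths. Their main theorem says that the $\eps$-fair core is non-empty, for every $\eps>0$ and patient enough players, if and only if some mixture of allocations lies in the core of the corresponding mixture of games.

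That theorem assumes that the dynamic is continuous and that the worth of the grand coalition, which we call the \emph{cake}, never changes. The second assumption makes every allocation available in every period. It excludes situations, such as investment in maintenance, in which the division of the cake affects its future size. Moreover, the theorem says nothing about the exact fair core. In this paper we address all three limitations.

Our first result, Theorem~\ref{th:general}, assumes only that the dynamic is bounded. It computes the limit of the least $\eps$ for which the $\eps$-fair core is non-empty whatever the initial game. It also computes the limit for a given initial game, when fairness is required at every date. The formula involves one period only, with weights on the coalitions and a shadow value of the cake. For a constant cake and a continuous dynamic it reduces to the theorem of Lehrer and Scarsini. If the dynamic is continuous and the allocation always has some effect on the next cake, the criterion can be stated in terms of finite cycles of allocations (Theorem~\ref{th:cycles}).

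One would like most of all a criterion for a given initial game, with fairness required at the first date only. We replace mixtures by stationary distributions whose cakes can be visited one after the other. The resulting condition is necessary for every continuous dynamic, and it is sufficient when all cakes communicate. On an open and dense set of games it characterizes the non-emptiness of the \emph{exact} fair core (Theorem~\ref{th:given}). It is not always sufficient, and Example~\ref{ex:tent} shows that no condition of the same form can be both necessary and sufficient for all games.

Lastly we return to a constant cake. Theorem~\ref{th:exact} replaces the asymptotic statement of Lehrer and Scarsini by an exact one, and determines the range of discount factors in which it holds.

\subsection{Existing literature}\label{sec literature}

The closest work is \citet[Theorem 5.2]{LS}, whose model we use. The same paper states without proof a criterion for efficient plans with a variable cake; we comment on it in Section~\ref{sec final}. Fairness at every date is modeled on the strong sequential core of \citet{KPP} and \citet{Pre}, where the stage games are exogenous. \citet{Leh} and \citet{BRB} steer average allocations toward the core, again when allocations do not affect the games.

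Several of our tools are known. The passage from one weighted constraint to all the constraints is the approachability argument of \citet{Bla}. \citet{CV} use it in much the same way for mean-payoff games on finite graphs. For a single criterion, descriptions of long-run values by potentials appear in \citet{GG} and \citet{CGMQ}, and descriptions by stationary measures in \citet{GPS} and \citet{BGS}. Approximate paths go back to \citet{Con}; see \citet{CK} for their relation to exact reachability in control systems. The exact decomposition of a mixture into a discounted sequence is due to \citet{Sor}.

Section~\ref{sec example} presents an example. The model is described in Section~\ref{sec model} and the solution concepts in Section~\ref{sec core}. Section~\ref{sec results} contains the results and their proofs, and Section~\ref{sec final} collects some remarks.

\section{A motivating example: A plant that needs maintenance}\label{sec example}

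Two firms share the output of a plant, in non-negative amounts. In every period firm 1 could earn $1$ on its own and firm 2 could earn $1/2$. Only firm 1 maintains the plant: if it receives $x(1)$ today, then tomorrow's output is $\max\{1,x(1)\}$.

Suppose that the initial output is $3$. Allocate $(3,0)$ for $\tau$ periods, then $(0,3)$ once, and then $(0,1)$ forever. With discount factor $\delta$, the normalized present value is $3(1-\delta^\tau)$ for firm 1 and at least $\delta^\tau$ for firm 2. If $\delta\ge 3/4$ we can choose $\tau$ so that $1/2\le\delta^\tau\le 2/3$. Hence the fair core is non-empty.

This stream mixes two sustainable regimes, $(3,0)$ and $(0,1)$, neither of which is fair by itself. The mixture is available only because the first regime leads to the second. If the initial output is $1$, it stays $1$, and some firm falls short by at least $1/4$.

Even from the initial output $3$, fairness cannot be maintained at all dates. Output never increases, so it converges. If its limit is $1$, the total shortfall tends to $1/2$. If its limit is larger, the share of firm 2 tends to $0$. Thus the initial game and the date at which fairness is assessed, both immaterial for patient players when the cake is constant, now matter.

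\section{Dynamic cooperative games}\label{sec model}

\subsection{The dynamic}

Let $N=\{1,\dots,n\}$ with $n\ge2$. Let $\cS$ be the set of non-empty proper coalitions, and put $m=|\cS|=2^n-2$. The possible cakes form a compact interval $C\subset\mathbb{R}_+$, which may be a single point. A \emph{stage game} is a function $v:2^N\to\mathbb{R}_+$ with $v(\varnothing)=0$ and $v(N)\in C$. Fix a lower bound $B\le0$ on individual shares, write $x(S)=\sum_{i\in S}x(i)$, and let
\[
\Delta(c)=\{x\in\mathbb{R}^N:\ x(N)=c,\ x(i)\ge B\text{ for all }i\},\qquad X=\bigcup_{c\in C}\Delta(c).
\]
We write $\one$ for a vector of ones. The elements of $\Delta(c)$ are the vectors
\begin{equation}\label{eq shares}
B\one+(c-nB)\theta,
\end{equation}
where $\theta$ is a probability vector on $N$, which we call the vector of \emph{proportions}.

A dynamic game is a pair $(V,v_1)$. Here $v_1$ is the initial stage game, with cake $c_1=v_1(N)$, and $V$ is a bounded map that assigns to each $x\in X$ the next stage game. Since deviations never take place in the study of the fair core, we write $V(x)$ for the game denoted by $V(N;x)$ in \citet{LS}. Define the next cake and the \emph{excess} vector $e(x)\in\mathbb{R}^{\cS}$ by
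\[
g(x)=V(x)(N),\qquad e(x)(S)=V(x)(S)-x(S).
\]
We fix a constant $K\ge\max C$ that bounds all worths and all $|e(x)(S)|$. Suprema over initial games refer to games whose worths are at most $K$. Inequalities between vectors are coordinatewise.

A \emph{plan from $c$} is a sequence $x_1,x_2,\dots$ in $X$ with $x_1(N)=c$ and $x_{t+1}(N)=g(x_t)$. Plans of the game $(V,v_1)$ start from $c_1$, and we write $c_t=x_t(N)$ and $v_{t+1}=V(x_t)$. A \emph{path} from $c$ to $c'$ is an initial part $x_1,\dots,x_k$ of a plan from $c$ with $g(x_k)=c'$. If there is one, $c'$ is \emph{reachable} from $c$. The empty path joins $c$ to itself. A \emph{cycle} $\Gamma$ is a non-empty path from a cake, its \emph{base}, to itself. We denote by $\bar e(\Gamma)$ the arithmetic mean of the excesses along $\Gamma$.

\subsection{Discounted deficits}

Let $0<\delta<1$. For a plan and a date $h$, define vectors in $\mathbb{R}^{\cS}$ by
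\[
D^h_\delta=(1-\delta)\sum_{t\ge h}\delta^{t-h}(v_t-x_t),\qquad
E^h_\delta=(1-\delta)\sum_{t\ge h}\delta^{t-h}e(x_t).
\]
We call $D^h_\delta(S)$ the \emph{deficit} of $S$ at date $h$. Shifting the index gives
\begin{equation}\label{eq shift}
D^h_\delta=(1-\delta)v_h+(1-\delta)\sum_{t\ge h}\delta^{t-h}\big(\delta V(x_t)-x_t\big),
\end{equation}
and therefore
\begin{equation}\label{eq DE}
\|D^h_\delta-E^h_\delta\|_\infty\le(1-\delta)K.
\end{equation}
We shall also use the following identity, valid for bounded sequences:
\begin{equation}\label{eq abel}
(1-\delta)\sum_{t\ge1}\delta^{t-1}a_t=(1-\delta)^2\sum_{t\ge1}\delta^{t-1}(a_1+\dots+a_t).
\end{equation}

\section{The fair and sequentially fair cores}\label{sec core}

\begin{definition}[Fair cores]
\begin{enumerate}[{\rm (i)}]
\item A plan is in the \emph{$\eps$-fair core} if $D^1_\delta(S)\le\eps$ for every $S\in\cS$. For $\eps=0$ we speak of the \emph{fair core}.
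\item A plan is in the \emph{sequential $\eps$-fair core} if $D^h_\delta(S)\le\eps$ for every $S\in\cS$ and every $h$.
\end{enumerate}
\end{definition}

The grand coalition always receives exactly its worth, so for $\eps\ge0$ part (i) is the definition of \citet{LS}. We allow negative $\eps$ as well. Let $\eps_\delta(v_1)$ and $\eps^{\seq}_\delta(v_1)$ be the infima of the numbers $\eps$ for which these two sets are non-empty. If $\eps_\delta(v_1)<0$, the fair core is non-empty.

\begin{definition}[Asymptotic fairness]
The game $(V,v_1)$ is \emph{asymptotically fair} if $\limsup_{\delta\to1}\eps_\delta(v_1)\le0$, that is, if for every $\eps>0$ the $\eps$-fair core is non-empty for all $\delta$ close enough to $1$.
\end{definition}

For $x\in X$, let $\conv V(x)$ be the set of games $\sum_j\alpha_jV(y_j)$, where $x=\sum_j\alpha_jy_j$ is a finite convex combination of allocations in $\Delta(x(N))$. The theorem of Lehrer and Scarsini states that, if $C=\{d\}$ and $V$ is continuous, the game is asymptotically fair if and only if
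\begin{equation}\label{eq LS}
\text{some $x\in\Delta(d)$ is in the core of some $v\in\conv V(x)$.}
\end{equation}

\section{Non-emptiness of the fair core}\label{sec results}

\subsection{Arbitrary dynamics}

Let $\Lambda$ be the set of probability vectors on $\cS$. For a non-empty set $A\subseteq C$, let $\Delta_A(c)=\{x\in\Delta(c):g(x)\in A\}$.

\begin{definition}
The \emph{imbalance} of $V$ on $A$ is
\[
\rho(A)=\sup_{\lambda\in\Lambda}\ \inf_{\varphi}\ \sup_{c\in A}\ \inf_{x\in\Delta_A(c)}\big[\lambda\cdot e(x)+\varphi(g(x))-\varphi(c)\big],
\]
where $\varphi$ ranges over the bounded functions on $A$, and $\inf\varnothing=+\infty$.
\end{definition}

\begin{theorem}\label{th:general}
Let $V$ be any bounded dynamic.
\begin{enumerate}[{\rm (i)}]
\item $\displaystyle\lim_{\delta\to1}\sup_{v_1}\eps_\delta(v_1)=\lim_{\delta\to1}\sup_{v_1}\eps^{\seq}_\delta(v_1)=\rho(C)$.
\item For every initial game, $\displaystyle\lim_{\delta\to1}\eps^{\seq}_\delta(v_1)=\inf\{\rho(A):c_1\in A\subseteq C\}$.
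\item If $V$ is continuous, then also $\displaystyle\sup_{v_1}\liminf_{\delta\to1}\eps_\delta(v_1)=\rho(C)$. In particular, $(V,v_1)$ is asymptotically fair for every $v_1$ if and only if $\rho(C)\le0$.
\end{enumerate}
\end{theorem}

The condition $\rho(C)\le0$ says that, however the coalitions are weighted, there is a way of pricing the cake under which the weighted claims can be met in each single period, up to an arbitrarily small error. If $\rho(C)<0$, the exact fair core is non-empty for patient players, from every initial game and at every date.

When $C=\{d\}$ the terms in $\varphi$ cancel, and the minimax theorem gives
\[
\rho(C)=\inf\Big\{\max_{S\in\cS}z(S):\ z\in\conv e(\Delta(d))\Big\}.
\]
For continuous $V$ the infimum is attained, and $\rho(C)\le0$ is condition \eqref{eq LS}. In this case $\eps_\delta(v_1)$ depends on $v_1$ only through a term of order $1-\delta$. So the theorem contains that of Lehrer and Scarsini.

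The proof rests on two lemmas.

\begin{lemma}\label{lm:steer}
If $r>\rho(A)$, there is a constant $H$ such that from every $c\in A$ there is a plan with
\begin{equation}\label{eq windows}
\sum_{t=h}^{h'}\big(e(x_t)(S)-r\big)\le H\qquad\text{for all $S\in\cS$ and all $h\le h'$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $r-3\gamma>\rho(A)$. Choose a finite set $\Lambda_0\subset\Lambda$ such that for every $\lambda\in\Lambda$ some $\lambda'\in\Lambda_0$ satisfies $|(\lambda-\lambda')\cdot e(x)|\le\gamma$ for all $x$. For each $\lambda'\in\Lambda_0$ there is a bounded $\varphi$ such that every $c\in A$ admits $x\in\Delta_A(c)$ with
\[
\lambda'\cdot e(x)+\varphi(g(x))-\varphi(c)\le r-3\gamma.
\]
Let $T$ be an integer with $2\|\varphi\|_\infty\le\gamma T$ for each of these finitely many functions. When such allocations are used $T$ times in a row, the terms in $\varphi$ telescope. Hence for every $\lambda\in\Lambda$ and $c\in A$ there is a path of length $T$ from $c$ into $A$ whose mean excess $\bar e$ satisfies
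\[
\lambda\cdot z\le0,\qquad\text{where } z=\bar e-(r-\gamma)\one.
\]
The Euclidean norm of $z$ is at most $R=\sqrt m\,(K+|r-\gamma|)$.

We concatenate such paths, following \citet{Bla}. Let $z_1,\dots,z_j$ be the vectors obtained so far, let $Z_j$ be their sum, and let $Z_j^+$ be its positive part. For the next path take $\lambda$ proportional to $Z_j^+$, or any $\lambda$ if $Z_j^+=0$. Then
\[
\|Z_{j+1}^+\|_2^2\le\|Z_j^++z_{j+1}\|_2^2\le\|Z_j^+\|_2^2+R^2.
\]
For an integer $J\ge\max\{1,R^2/\gamma^2\}$ we get $Z_J(S)\le R\sqrt J\le\gamma J$. So over these $JT$ periods the mean excess of every coalition is at most $r$.

Restart the construction every $JT$ periods. Any interval of dates consists of complete blocks and at most $2JT$ other dates. Thus \eqref{eq windows} holds with $H=2JT(K+|r|)$.
\end{proof}

\begin{lemma}\label{lm:potential}
Fix $\delta$. Suppose that from every $c\in A$ there is a plan whose cakes stay in $A$ and for which $E^1_\delta\le r\one$. Then $\rho(A)\le r$.
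\end{lemma}

\begin{proof}
Fix $\lambda\in\Lambda$. Let $u(c)$ be the infimum of $\lambda\cdot E^1_\delta$ over the plans from $c$ that stay in $A$. Then $u$ is bounded, $u\le r$, and
\[
u(c)=\inf_{x\in\Delta_A(c)}\big[(1-\delta)\lambda\cdot e(x)+\delta u(g(x))\big].
\]
With $\varphi=\delta u/(1-\delta)$ this becomes
\[
\inf_{x\in\Delta_A(c)}\big[\lambda\cdot e(x)+\varphi(g(x))-\varphi(c)\big]=u(c)\le r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By \eqref{eq DE} and \eqref{eq abel}, a plan that satisfies \eqref{eq windows} has
\[
D^h_\delta(S)\le r+(1-\delta)(H+K)
\]
for all $h$, $S$ and $\delta$. Since $\eps_\delta\le\eps_\delta^{\seq}$, Lemma~\ref{lm:steer} gives all the upper bounds.

For the lower bound in (i), let $r>\sup_{v_1}\eps_\delta(v_1)$. By \eqref{eq DE} and Lemma~\ref{lm:potential}, $\rho(C)\le r+(1-\delta)K$.

For the lower bound in (ii), take a plan in the sequential $r$-fair core and let $A$ be the set of its cakes. The tails of the plan stay in $A$, so the same argument gives $\rho(A)\le r+(1-\delta)K$.

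For the lower bound in (iii), let $r>\sup_{v_1}\liminf_\delta\eps_\delta(v_1)$ and fix $\lambda\in\Lambda$. For every $c\in C$ there are a discount factor and a plan from $c$ with $\lambda\cdot E^1_\delta<r$. By \eqref{eq abel}, some non-empty initial part of this plan satisfies $\sum_t(\lambda\cdot e(x_t)-r)<0$. By continuity, the same proportions in \eqref{eq shares} give the same strict inequality from all cakes near $c$. As $C$ is compact, such paths can be chosen from all cakes with a common bound on their lengths. Concatenating them shows that
\[
\varphi(c)=\inf_{\text{plans from }c}\ \sup_{T\ge0}\ \sum_{t=1}^T\big(\lambda\cdot e(x_t)-r\big)
\]
is bounded above, and clearly $\varphi\ge0$. Separating the first period gives
\[
\varphi(c)\ge\inf_{x\in\Delta(c)}\big[\lambda\cdot e(x)-r+\varphi(g(x))\big].
\]
Hence $\rho(C)\le r$.
\end{proof}

\subsection{Flexible dynamics}

Call $V$ \emph{flexible} if $g$ is non-constant on $\Delta(c)$ for every $c\in C$. The planner then has some influence, however small, on the next cake. We do not assume that a cake, once left, can be reached again.

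\begin{theorem}\label{th:cycles}
Let $V$ be continuous and flexible. For every initial game,
\[
\lim_{\delta\to1}\eps^{\seq}_\delta(v_1)=\inf_\Gamma\ \max_{S\in\cS}\bar e(\Gamma)(S),
\]
where $\Gamma$ ranges over the cycles whose base is reachable from $c_1$. Consequently, $(V,v_1)$ is asymptotically fair for every $v_1$ if and only if, for every $\eps>0$ and from every cake, one can reach a cycle whose mean allocation is in the $\eps$-core of its mean game.
\end{theorem}

\begin{proof}
The plan that goes to $\Gamma$ and repeats it forever satisfies \eqref{eq windows} with $r=\max_S\bar e(\Gamma)(S)$ and some $H$. This proves the inequality $\le$.

Conversely, let $r$ exceed the limit. By Theorem~\ref{th:general}(ii) and Lemma~\ref{lm:steer}, some plan from $c_1$ satisfies \eqref{eq windows}. Fix an integer $L\ge1$. It suffices to find a reachable cycle with
\begin{equation}\label{eq goodcycle}
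\bar e(\Gamma)(S)\le r+(H+2K)/L\qquad\text{for all }S\in\cS.
\end{equation}
Let $F(c)=g(\Delta(c))$. This is a non-degenerate compact interval, and by \eqref{eq shares} its endpoints are continuous in $c$. So its length is at least $2\eta$ for some $\eta>0$ independent of $c$.

Suppose first that $c_h\in F(c_{t-1})$ for two dates with $t-h\ge L$. Take $y\in\Delta(c_{t-1})$ with $g(y)=c_h$. Then $x_h,\dots,x_{t-2},y$ is a reachable cycle of length $t-h$. Replacing $x_{t-1}$ by $y$ changes each excess by at most $2K$, so \eqref{eq goodcycle} holds.

Suppose now that there are no such dates. For $t\ge2$ the interval $F(c_{t-1})$ contains $c_t$, so it contains $[c_t,c_t+\eta]$ or $[c_t-\eta,c_t]$. Give $t$ the sign $+$ in the first case and the sign $-$ otherwise. Partition $C$ into finitely many intervals of length at most $\eta$, and label $t$ by its sign and by the interval containing $c_t$.

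Consider a label with sign $+$ that occurs infinitely often. If $h$ and $t$ carry this label and $t-h\ge L$, then $|c_h-c_t|\le\eta$ and $c_h\notin[c_t,c_t+\eta]$, so $c_h<c_t$. Hence the cakes with this label converge to their supremum $p$. For any date $t$ with this label we have $p\in[c_t,c_t+\eta]\subseteq F(c_{t-1})$, so $p$ is reachable from $c_1$. Labels with sign $-$ are treated symmetrically. Thus the sequence $(c_t)$ has finitely many limit points, and all of them are reachable.

By compactness, some sequence of shifts $(x_{t_k+j})_{j\ge1}$, with $t_k\to\infty$, converges for each $j$. By continuity the limit is a plan that satisfies \eqref{eq windows}. Its cakes are limit points of $(c_t)$, so one of them occurs at two dates at least $L$ apart. The part between these dates is a reachable cycle that satisfies \eqref{eq goodcycle}.

Finally, Theorem~\ref{th:general}(i) and (iii) give $\rho(C)=\sup_{v_1}\lim_\delta\eps^{\seq}_\delta(v_1)$, which yields the last assertion.
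\end{proof}

\subsection{A given initial game}

We now fix the initial game and ask for fairness at date $1$ only. In this subsection $V$ is continuous. Let $\cG$ be the space of all pairs $(V,v_1)$ with continuous $V$, endowed with the uniform distance.

An \emph{$\eta$-step} from a cake $a$ to a cake $a'$ is an allocation $y\in X$ with $|y(N)-a|\le\eta$ and $|g(y)-a'|\le\eta$. An \emph{$\eta$-path} is a finite string of $\eta$-steps, each starting at the cake at which the previous one ends. We define $\eta$-cycles in the same way. Write $a\rightsquigarrow a'$ if for every $\eta>0$ there is an $\eta$-path from $a$ to $a'$. This relation is reflexive and transitive.

\begin{definition}
A probability measure $\mu$ on $X$ is a \emph{stationary split} if $y(N)$ and $g(y)$ have the same distribution $\nu$ under $\mu$.
\begin{enumerate}[{\rm (i)}]
\item It is a \emph{core split} if $\int y\,d\mu$ is in the core of $\int V\,d\mu$, that is, if $\int e\,d\mu\le0$.
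\item It is \emph{admissible} if $c_1\rightsquigarrow a$ for every $a\in\supp\nu$, and any two points of $\supp\nu$ are comparable under $\rightsquigarrow$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:given}
Let $\cA\subseteq\cG$ be the set of games that have an admissible core split.
\begin{enumerate}[{\rm (i)}]
\item If $\liminf_{\delta\to1}\eps_\delta(v_1)\le0$, then $(V,v_1)\in\cA$.
\item If every cake is reachable from every other, then $(V,v_1)$ is asymptotically fair if and only if it has a core split.
\item Suppose that $C$ is not a single point. Then $\cA$ is the closure of an open set $\cO$ of games whose fair core is non-empty for all $\delta$ close to $1$. Hence, on the open and dense set $\cO\cup(\cG\setminus\cA)$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item the game has an admissible core split;
\item the game is asymptotically fair;
\item the fair core is non-empty for all $\delta$ close enough to $1$.
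\end{enumerate}
\end{enumerate}
\end{theorem}

When $C=\{d\}$, every probability measure on $\Delta(d)$ is stationary and admissible, and part (ii) is again the theorem of Lehrer and Scarsini. Parts (i) and (iii) show that $\cA$ is the smallest closed set that contains all asymptotically fair games.

The proof uses a finite object, already met in Section~\ref{sec example}. An \emph{itinerary} consists of cycles $\Gamma_1,\dots,\Gamma_k$, positive weights $\alpha_1,\dots,\alpha_k$ that sum to $1$, a path from $c_1$ to the base of $\Gamma_1$, and paths from the base of each $\Gamma_j$ to the base of $\Gamma_{j+1}$. Its \emph{excess} is $\sum_j\alpha_j\bar e(\Gamma_j)$. An \emph{$\eta$-itinerary} is defined likewise, with $\eta$-paths and $\eta$-cycles.

\begin{lemma}\label{lm:itinerary}
If there is an itinerary with excess at most $r\one$, then $\limsup_{\delta\to1}\eps_\delta(v_1)\le r$.
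\end{lemma}

\begin{proof}
Let $\tau_0=1$ and $\tau_k=\infty$. For $0<j<k$, let $\tau_j$ be the first date with $\delta^{\tau_j-1}\le\alpha_{j+1}+\dots+\alpha_k$. The dates in $[\tau_{j-1},\tau_j)$ have total weight $\alpha_j+O(1-\delta)$, and their number tends to infinity as $\delta\to1$.

At date $\tau_{j-1}$ the plan finishes its current round of $\Gamma_{j-1}$, if any, follows the path to $\Gamma_j$, and then repeats $\Gamma_j$. On $[\tau_{j-1},\tau_j)$ the partial sums of $e(x_t)-\bar e(\Gamma_j)$ are bounded independently of $\delta$. By \eqref{eq abel}, applied to each of these intervals,
\[
E^1_\delta=\sum_j\alpha_j\bar e(\Gamma_j)+O(1-\delta).
\]
Now use \eqref{eq DE}.
\end{proof}

\begin{lemma}\label{lm:limit}
Let $(V^k,v_1^k)\to(V,v_1)$ in $\cG$, $\delta_k\to1$ and $\eps_k\to0$. If for every $k$ the $\eps_k$-fair core of $(V^k,v_1^k)$ with discount factor $\delta_k$ is non-empty, then $(V,v_1)\in\cA$.
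\end{lemma}

\begin{proof}
Let $(x^k_t)_t$ be a plan in that core, with cakes $c^k_t$. Let $\mu_k$ be the measure that places mass $(1-\delta_k)\delta_k^{t-1}$ at $x_t^k$. Along a subsequence, $\mu_k$ converges weakly to some $\mu$. For every continuous $\psi$ on $C$, by \eqref{eq abel},
\[
\Big|\int\big[\psi(y(N))-\psi(g^k(y))\big]d\mu_k\Big|
=(1-\delta_k)\Big|\sum_t\delta_k^{t-1}\big[\psi(c_t^k)-\psi(c^k_{t+1})\big]\Big|
\le2(1-\delta_k)\|\psi\|_\infty.
\]
Since $V^k\to V$ uniformly, $\mu$ is stationary for $V$. By \eqref{eq DE}, $\int e\,d\mu\le0$.

Let $a,a'\in\supp\nu$. By weak convergence there are dates with $c^k_{t_k}\to a$ and $c^k_{t'_k}\to a'$. Passing to a subsequence, and exchanging $a$ and $a'$ if necessary, we may assume that $t_k\le t_k'$. If equality holds infinitely often, then $a=a'$. Otherwise, for every $\eta>0$ and large $k$, the allocations $x^k_t$ with $t_k\le t<t'_k$ form an $\eta$-path for $V$ from $a$ to $a'$. In both cases $a\rightsquigarrow a'$. The same argument, starting from date $1$, shows that $c_1\rightsquigarrow a$ for every $a\in\supp\nu$.
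\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:given}]
Part (i) is Lemma~\ref{lm:limit} for a constant sequence of games.

\medskip
\noindent\emph{Part (ii).} Necessity follows from (i). For sufficiency, let $\mu$ be a core split. Draw $Y_1$ from $\mu$, and draw $Y_{t+1}$ from the conditional distribution of $\mu$ given that $y(N)=g(Y_t)$. By stationarity every $Y_t$ has distribution $\mu$, and almost surely $Y_1,Y_2,\dots$ is a plan.

Let $C_k$ be the set of cakes that are joined to $c_1$, in both directions, by paths of length at most $k$. These sets are closed and increase to $C$. Given $0<\gamma<1/2$, choose $k$ with $\nu(C_k)\ge1-\gamma$. For any $T$, the event
\[
\Omega=\{Y_1(N)\in C_k\text{ and }g(Y_T)\in C_k\}
\]
has probability at least $1-2\gamma$. The vector $W=\frac1T\sum_{t\le T}e(Y_t)$ has expectation at most $0$, so its conditional expectation given $\Omega$ is at most $4K\gamma\one$. Hence some finite convex combination of values taken by $W$ on $\Omega$ is at most $(4K+1)\gamma\one$.

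On $\Omega$, the path $Y_1,\dots,Y_T$ can be completed to a cycle with base $c_1$ by adding at most $2k$ steps. This changes the mean excess by at most $4Kk/T$. We obtain an itinerary with excess at most $\big((4K+1)\gamma+4Kk/T\big)\one$. Apply Lemma~\ref{lm:itinerary}, then let $T\to\infty$ and $\gamma\to0$.

\medskip
\noindent\emph{Part (iii).} Let $\cO$ be the interior of the set of games that have an itinerary whose excess is negative in every coordinate. By Lemma~\ref{lm:itinerary}, each game in $\cO$ has a non-empty fair core for all $\delta$ close to $1$. By Lemma~\ref{lm:limit}, the closure of $\cO$ is contained in $\cA$. It remains to approximate a game $(V,v_1)$ with an admissible core split $\mu$ by games in $\cO$.

\emph{Step 1: an approximate itinerary.} Let $\omega$ be a modulus of continuity of $e$, and let $\eta>0$. Partition $C$ into finitely many intervals of length at most $\eta$, called cells. Partition $X$ into finitely many Borel sets $P$ of diameter at most $\eta$, on each of which $y(N)$ stays in one cell and $g(y)$ stays in one cell. For every $P$ with $\mu(P)>0$ choose $y_P\in P\cap\supp\mu$. Draw an arc, carrying the flow $\mu(P)$, from the cell of $y_P(N)$ to the cell of $g(y_P)$.

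By stationarity, inflow equals outflow at every cell. The flow is therefore a sum of constant flows along finitely many directed cycles. Each of them gives an $\eta$-cycle $\Gamma_j$ through the cakes $y_P(N)$, which belong to $\supp\nu$. Let $\alpha_j$ be the flow along this cycle times its length. Then $\sum_j\alpha_j=1$ and
\[
\sum_j\alpha_j\bar e(\Gamma_j)=\sum_P\mu(P)e(y_P)\le\omega(\eta)\one.
\]
By admissibility the cycles can be ordered and joined to form an $\eta$-itinerary. We may assume that its first path is non-empty, by adding to that path one round of $\Gamma_1$.

\emph{Step 2: a perturbation.} Write $C=[c^\circ-\ell,c^\circ+\ell]$, so that $c^\circ\ge\ell>0$. Fix $0<\kappa<1$, and put
\[
\pi(a)=(1-\kappa)a+\kappa c^\circ,\qquad \sigma=\frac{\kappa c^\circ}{2n}.
\]
Use Step 1 with $\eta<\kappa\ell/2$ so small that $\omega(\eta)<\sigma/2$. We treat repeated steps of the $\eta$-itinerary as distinct. For a step $y$ from $a$ to $a'$, let
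\[
\hat y=(1-\kappa)y+\frac{\kappa c^\circ+(1-\kappa)(a-y(N))}{n}\one.
\]
Then $\hat y(N)=\pi(a)$, and $\hat y(i)>(1-\kappa)y(i)+\sigma>B$ for every $i$. Since $n\ge2$, we can assign to the steps pairwise disjoint non-degenerate closed segments $J\subset\Delta(\pi(a))$, within distance $\eta$ of the respective points $\hat y$, on which $z(i)>(1-\kappa)y(i)+\sigma$ for every $i$.

For $z\in J$ put $V'(z)(S)=(1-\kappa)V(y)(S)$ for $S\in\cS$. Let $V'(z)(N)$ run affinely along $J$ from $\pi(a')-\eta$ to $\pi(a')+\eta$; these values lie in $C$. The excess of $V'$ then satisfies
\begin{equation}\label{eq strict}
e'(z)\le(1-\kappa)e(y)-\sigma\one\qquad\text{for all }z\in J.
\end{equation}
On the union of the segments, $V'-V$ tends uniformly to $0$ as $\kappa\to0$, because $\|z-y\|=O(\kappa)$ and $V$ is uniformly continuous. Extend $V'-V$ to $X$ by Tietze's theorem, with the same bound. Then truncate $V'$ so that all worths are non-negative and all cakes lie in $C$. Truncation neither changes $V'$ on the segments nor increases its distance from $V$. Let $v_1'$ be $v_1$ with its cake replaced by $\pi(c_1)$. Then $(V',v_1')\to(V,v_1)$ as $\kappa\to0$.

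\emph{Step 3: $(V',v_1')\in\cO$.} Let $(V'',v''_1)$ be close to $(V',v_1')$. On each segment $J$, the next cake under $V''$ is below $\pi(a')$ at one end and above it at the other. By the intermediate value theorem, $J$ contains an exact step for $V''$ from $\pi(a)$ to $\pi(a')$.

For the very first step we translate $J$ by $\frac1n\big(v_1''(N)-\pi(c_1)\big)\one$. The translate lies in $\Delta(v_1''(N))$, because the coordinates on $J$ are strictly greater than $B$. By the continuity of $V'$, the same argument applies to it. We thus obtain an itinerary for $(V'',v_1'')$. By \eqref{eq strict}, its excess is at most
\[
\big(\omega(\eta)-\sigma+\|V''-V'\|_\infty\big)\one,
\]
which is negative when $V''$ is close enough to $V'$.

This proves that $\cA$ is the closure of $\cO$. The set $\cO\cup(\cG\setminus\cA)$ is then open and dense. Statements (a), (b) and (c) all hold on $\cO$, and by part (i) they all fail outside $\cA$.
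\end{proof}

The next example shows that the exceptional set in part (iii) is not an artifact of the proof.

\begin{example}\label{ex:tent}
Let $n=2$, $B=0$ and $C=[1,2]$. For $u\in[0,1]$ put
\[
f(u)=\min\{3u,\,1,\,3-3u\},\qquad \psi(u)=\min\{1,\max\{0,3u-1\}\}.
\]
With $u=x(N)-1$, define $g(x)=1+f(u)$ and $V(x)(\{i\})=g(x)/2+\psi(u)$ for $i=1,2$. Let $v_1(\{i\})=c_1/2$. The numbers $u_t=c_t-1$ do not depend on the plan, and neither does the sum of the two deficits. Equal division makes the two deficits equal, so
\[
\eps_\delta(v_1)=(1-\delta)\sum_{t\ge1}\delta^t\psi(u_t).
\]
The map $u_1\mapsto(\psi(u_t))_{t\ge1}$ is a homeomorphism from the middle-third Cantor set onto $\{0,1\}^{\mathbb N}$.

Choose $u_1$ so that, for $j!\le t<(j+1)!$, we have $\psi(u_t)=1$ exactly when $j$ is even. If $1/(1-\delta)=j!\sqrt{j+1}$, the weight of this block of dates tends to $1$ as $j\to\infty$. Hence $\liminf\eps_\delta(v_1)=0$ and $\limsup\eps_\delta(v_1)=1$. The game belongs to $\cA$ by Theorem~\ref{th:given}(i), but it is not asymptotically fair. For $0<\eps<1$, its $\eps$-fair core is alternately empty and non-empty as $\delta\to1$.

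More is true. The discounted means of a $0$--$1$ sequence tend to $0$ if and only if its ones have density zero. \citet{KL} proved that the set of such sequences is $\boldsymbol\Pi^0_3$-complete, and so it is not a countable union of $G_\delta$ sets. Therefore the asymptotically fair games do not form a countable union of $G_\delta$ sets in $\cG$. Condition \eqref{eq LS}, by contrast, defines a closed set. No criterion that defines a closed set, an $F_\sigma$ set or a $G_\delta$ set can characterize asymptotic fairness for all games in $\cG$.
\end{example}

\subsection{A constant cake and the exact fair core}

\citet{LS} observe that the initial game may prevent exact fairness. The next theorem says precisely when it does. Continuity is not assumed.

\begin{theorem}\label{th:exact}
Let $C=\{d\}$, let $V$ be bounded, and let $\delta\ge1-1/(2^n-2)$. The fair core is non-empty if and only if there are $x\in\Delta(d)$ and $v\in\conv V(x)$ such that $x$ is in the core of $(1-\delta)v_1+\delta v$. The same holds for the $\eps$-fair core and the $\eps$-core, for every $\eps$.

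For every $n\ge2$ and every $\delta<1-1/(2^n-2)$, there is a game with a constant cake and a continuous dynamic that satisfies this condition and has an empty fair core.
\end{theorem}

\begin{proof}
Given a plan, let $(x,v)$ be the discounted mean of the pairs $(x_t,V(x_t))$. By \eqref{eq shift}, $D^1_\delta=(1-\delta)v_1+\delta v-x$. A countable convex combination, with positive weights, of a bounded set of points in Euclidean space lies in their convex hull. Indeed, otherwise some hyperplane through it has all the points on one side; they must then all lie on that hyperplane, and one concludes by induction on the dimension. Hence $v\in\conv V(x)$, which proves necessity for every $\delta$.

Conversely, let $x=\sum_j\alpha_jy_j$ and $v=\sum_j\alpha_jV(y_j)$ satisfy the condition. Put
\[
z_j=(1-\delta)v_1+\delta V(y_j)-y_j\in\mathbb{R}^{\cS},
\]
so that $\sum_j\alpha_jz_j\le\eps\one$. Move from this point in the direction $-\one$ as far as possible inside the polytope spanned by the $z_j$. The point reached is still at most $\eps\one$, and it lies on a face of dimension at most $m-1$. By Carath\'eodory's theorem it equals $\sum_j\beta_jz_j$ for a probability vector $\beta$ with at most $m$ positive entries.

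We now follow \citet{Sor}. Some $\beta_j$ is at least $1/m\ge1-\delta$. Put $x_1=y_j$, subtract $1-\delta$ from $\beta_j$, and divide the vector by $\delta$. The result is again a probability vector with at most $m$ positive entries, so the step can be repeated forever. In the resulting plan $y_j$ has discounted weight $\beta_j$, and $D^1_\delta=\sum_j\beta_jz_j\le\eps\one$.

For the last assertion, fix $\delta<1-1/m$, and let $d=n$ and $v_1(T)=|T|$. Choose a set $Y$ of $m$ distinct allocations $y_S$, $S\in\cS$, with $\big|y_S(T)-|T|\big|\le\delta/4$ for all $T$. Let $p:\Delta(n)\to\Lambda$ be continuous, with $p(y_S)$ the unit mass at $S$. For $T\in\cS$ define
\[
V(y)(T)=\frac1\delta\max\Big\{0,\ y(T)-(1-\delta)|T|+\frac\delta4\Big(p(y)(T)-\frac1m\Big)+\dist(y,Y)\Big\}.
\]
On $Y$ the second entry of the maximum is at least $\delta/2$. So the uniform mixture of the $y_S$ gives $x(T)=(1-\delta)v_1(T)+\delta v(T)$ for every $T$, and the condition holds.

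For any plan, let $\bar p$ and $q$ be the discounted means of $p(x_t)$ and $\dist(x_t,Y)$. By \eqref{eq shift},
\[
D^1_\delta(T)\ge\frac\delta4\Big(\bar p(T)-\frac1m\Big)+q.
\]
If the plan is in the fair core, summing over $T\in\cS$ gives $q=0$. Then $\bar p(T)\le1/m$ for every $T$, and $x_1=y_S$ for some $S$. But this forces $\bar p(S)\ge1-\delta>1/m$, a contradiction.
\end{proof}

\section{Final remarks}\label{sec final}

\subsubsection*{Random and history-dependent games}
\citet{LS} leave open the case of random stage games. Parts (i) and (ii) of Theorem~\ref{th:general} extend to it when each $V(x)$ is a lottery with countable support over games bounded by $K$, and allocations may depend on the realized games. Deficits and excesses become conditional expectations, and $\varphi(g(x))$ is replaced by its expectation. The set $\Delta_A(c)$ consists of the allocations after which the cake is in $A$ with probability one. In Lemma~\ref{lm:steer} the inequality $\lambda\cdot z\le0$ then holds in conditional expectation. This gives $\mathbb{E}\|Z_J^+\|_2^2\le JR^2$, and hence \eqref{eq windows} in conditional expectation. The rest of the proof is unchanged.

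These two parts also use no property of the state space. They apply to bounded history-dependent dynamics, with histories in place of cakes.

\subsubsection*{Efficiency}
Theorem 5.4 of \citet{LS} proposes a criterion for the efficient $\eps$-fair core with a variable cake. It asks, for all small $\gamma$, that a mixture of allocations whose next cake is within $\gamma$ of $\sup g$ lie in the $\gamma$-core of the corresponding mixture of games. As stated, it overlooks the fact that the largest cake may be unsustainable. Let $B=0$, $C=[1,2]$ and $g(x)=3-x(N)$, and let all proper coalitions have worth $0$. Every plan is efficient and fair. Yet the mixtures in question have $x(N)<1+\gamma$ and $v(N)>2-\gamma$, so the criterion fails for $\gamma<1/3$.

\subsubsection*{What remains open}
Theorem~\ref{th:given} does not decide which games on the boundary of $\cA$ are asymptotically fair, and Example~\ref{ex:tent} shows that no simple criterion can do so for all of them. Density in that theorem refers to the uniform distance. We do not know whether the analogous statement holds for smooth dynamics in a smooth topology.

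\begin{thebibliography}{99}

\bibitem[Bauso et~al.(2012)]{BRB}
Bauso, D., Reddy, P.~V. and Ba\c{s}ar, T. (2012). Lyapunov stochastic stability and control of robust dynamic coalitional games with transferable utilities. arXiv:1106.1933.

\bibitem[Blackwell(1956)]{Bla}
Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1--8.

\bibitem[Borkar et~al.(2018)]{BGS}
Borkar, V.~S., Gaitsgory, V. and Shvartsman, I. (2018). LP formulations of discrete time long-run average optimal control problems: the non-ergodic case. arXiv:1812.04790.

\bibitem[Cannarsa et~al.(2023)]{CGMQ}
Cannarsa, P., Gaubert, S., Mendico, C. and Quincampoix, M. (2023). Analysis of the vanishing discount limit for optimal control problems in continuous and discrete time. arXiv:2306.07234.

\bibitem[Chatterjee and Velner(2012)]{CV}
Chatterjee, K. and Velner, Y. (2012). Hyperplane separation technique for multidimensional mean-payoff games. arXiv:1210.3141.

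\bibitem[Colonius and Kliemann(2000)]{CK}
Colonius, F. and Kliemann, W. (2000). \emph{The Dynamics of Control}. Birkh\"auser, Boston.

\bibitem[Conley(1978)]{Con}
Conley, C. (1978). \emph{Isolated Invariant Sets and the Morse Index}. American Mathematical Society, Providence.

\bibitem[Gaitsgory et~al.(2017)]{GPS}
Gaitsgory, V., Parkinson, A. and Shvartsman, I. (2017). Linear programming formulations of deterministic infinite horizon optimal control problems in discrete time. arXiv:1702.00857.

\bibitem[Gaubert and Gunawardena(2004)]{GG}
Gaubert, S. and Gunawardena, J. (2004). The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Trans. Amer. Math. Soc.} 356, 4931--4950.

\bibitem[Ki and Linton(1994)]{KL}
Ki, H. and Linton, T. (1994). Normal numbers and subsets of $\mathbb N$ with given densities. \emph{Fund. Math.} 144, 163--179.

\bibitem[Kranich et~al.(2005)]{KPP}
Kranich, L., Perea, A. and Peters, H. (2005). Core concepts for dynamic TU games. \emph{Int. Game Theory Rev.} 7, 43--61.

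\bibitem[Lehrer(2002)]{Leh}
Lehrer, E. (2002). Allocation processes in cooperative games. \emph{Internat. J. Game Theory} 31, 341--351.

\bibitem[Lehrer and Scarsini(2012)]{LS}
Lehrer, E. and Scarsini, M. (2012). On the core of dynamic cooperative games. arXiv:1203.2832.

\bibitem[Predtetchinski(2007)]{Pre}
Predtetchinski, A. (2007). The strong sequential core for stationary cooperative games. \emph{Games Econom. Behav.} 61, 50--66.

\bibitem[Sorin(1986)]{Sor}
Sorin, S. (1986). On repeated games with complete information. \emph{Math. Oper. Res.} 11, 147--160.

\end{thebibliography}

\end{document}
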